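# When is a hyperchaotic attractor a superposition of two multifractals?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harikrishnan, Misra and Ambika found numerically that hyperchaotic time series show two scaling regions, each with its own $f(\alpha)$ spectrum, and conjectured that this structure belongs to every hyperchaotic attractor. We prove that it occurs in a large class of weakly coupled systems, and we identify both spectra and the cross-over scale. Let a hyperbolic attractor be coupled with strength $\epsilon$ to a slower system and observed through a generic scalar signal. Then the correlation sums of all real orders factorize: the observed system is resolved at scale $r$ and the hidden one at scale $r/\epsilon$. The cross-over lies at $r\approx\epsilon$, and the second spectrum is the sup-convolution of the spectra of the two systems. A cross-over persists without any assumption on the time scales. For conformal attractors we find the sharp power of $\epsilon$ at which a third spectrum can appear. The conjecture fails in general: any number of scaling regions can occur with any number of positive Lyapunov exponents.

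*Keywords:* Hyperchaotic attractor; Multifractals; Weak coupling; Delay embedding

## 1. Introduction

An attractor is hyperchaotic if it has at least two positive Lyapunov exponents (LEs). The second exponent is hard to estimate from a time series, so a geometric signature of hyperchaos would be useful. Harikrishnan, Misra and Ambika [1] proposed one. In delay reconstructions of several hyperchaotic systems, including weakly coupled oscillators with different time scales, they found two scaling regions. They conjectured that a hyperchaotic attractor is a superposition of two multifractals, and suggested the cross-over as a test for hyperchaos. Their evidence is numerical, and they asked for a mathematical analysis.

Related cross-overs have been explained heuristically. Eckmann and Ruelle [2] noted that adding two independent signals of unequal amplitude produces a knee in the correlation sum. Lorenz [3] showed numerically that weakly coupled variables can be missed by dimension estimates, and Olbrich, Hegger and Kantz [4] related the scales at which they become visible to the coupling strength. This is the physical idea behind our main theorem. Rigorous work on coupled and solenoidal attractors, such as [5,6], concerns the limit $r\to0$ for a fixed system, where a cross-over cannot be seen. We know of no earlier theorem giving the spectra on both sides of it for interacting systems.

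Here we obtain estimates that are uniform in the resolution $r$ and the coupling $\epsilon$. The main one is
$$C_q(m_\epsilon,r)\simeq C_q(\mu_1,r)\,C_q(\mu_2,r/\epsilon)\qquad(q\in\mathbb R),$$
where $m_\epsilon$ is the reconstructed measure and $\mu_1,\mu_2$ are the measures of the observed and the hidden system. It covers nonlinear one-way and mutual coupling. With one-way coupling, the driver need not be hyperbolic. The proof requires an embedding theorem that stays uniform as the hidden system becomes invisible, which is not supplied by [7–10]. It also requires control of the non-smooth deformation of the attractor caused by the coupling. This deformation can really change the second spectrum, or create a third.

The paper is arranged as follows. §2 fixes the setting. §3 proves the dual structure. §4 disproves the general conjecture. §5 shows that the hypothesis on time scales cannot be dropped and that the range of scales is sharp. §6 concludes.

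## 2. Mathematical preliminaries

The generalized correlation sum of a probability measure $\mu$ is
$$C_q(\mu,r)=\int\mu(B(w,r))^{q-1}\,d\mu(w).$$
A scaling region is a range of $r$ on which $\log C_q$ has slope $\tau(q)=(q-1)D_q$ against $\log r$. As in [1], its spectrum is the Legendre transform $f(\alpha)=\inf_q[q\alpha-\tau(q)]$.

Constants $C$ never depend on $\epsilon$, $r$ or the points considered. We write $A\asymp B$ if $C^{-1}B\le A\le CB$. For monotone functions of $r$, we write $A(r)\simeq B(r)$ if these bounds hold when the argument of $B$ may also be changed by a constant factor. Neither relation affects slopes over long ranges.

We study the coupled map and the scalar signal
$$T_\epsilon(x,y)=\big(F_1(x)+\epsilon H_1(x,y),\;F_2(y)+\epsilon H_2(x,y)\big),\qquad S_\epsilon=\varphi(x)+\epsilon\psi(x,y).\tag{1}$$
All functions are $C^\infty$, and $H_i,\psi$ may depend smoothly on $\epsilon$. When $\psi=0$, only $x$ is measured. Each $F_i$ is a diffeomorphism near a compact invariant set $\Lambda_i\subset\mathbb R^{n_i}$, which is the support of an ergodic measure $\mu_i$. Put
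$$n=n_1+n_2,\quad\Lambda=\Lambda_1\times\Lambda_2,\quad\mu^0=\mu_1\times\mu_2,\quad z_j=(x_j,y_j)=T_0^jz.$$

We call $\Lambda_i$ *hyperbolic* if it is a mixing, uniformly hyperbolic chaotic attractor and $\mu_i$ is its natural (SRB) measure. We consider three coupling schemes, each with its measure $\mu^\epsilon$.

- **(U) Uncoupled.** $H_1=H_2=0$, both systems are arbitrary, and $\mu^\epsilon=\mu^0$.
- **(D) Drive-response.** $H_2=0$, $\Lambda_1$ is hyperbolic, and the driver is arbitrary. The measure $\mu^\epsilon$ gives the time averages for $\mu_2$-almost every $y$ and Lebesgue-almost every $x$ near $\Lambda_1$.
- **(M) Mutual.** Both $\Lambda_i$ are hyperbolic, and $\mu^\epsilon$ is the SRB measure of $T_\epsilon$.

For small $\epsilon$ the system is hyperchaotic in case (M), and in case (D) whenever the driver has a positive LE.

We use two standard facts; see [11,12] for (M) and [13,14] for (D).

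**Structural stability.** For small $\epsilon$ there is a continuous injection $h=\mathrm{id}+(\xi,\eta)$ of $\Lambda$ with $T_\epsilon h=hT_0$ and $|\xi|+|\eta|\le C\epsilon$. Its image carries $\mu^\epsilon$. In case (D), $\eta=0$. In case (U), we take $h=\mathrm{id}$.

**Gibbs property.** In case (M), code $\Lambda$ by a Markov partition, and let $J_\epsilon(z)$ be the unstable Jacobian of $T_\epsilon$ at $h(z)$. Then $\nu=h^{-1}_*\mu^\epsilon$ is the image of the Gibbs measure of $-\log J_\epsilon$. The cylinders $Q$ over the times $-N,\dots,N$, with any points $z^Q\in Q$, satisfy
$$\nu[Q]\asymp\frac{W_\epsilon(Q)}{\sum_{Q'}W_\epsilon(Q')},\qquad W_\epsilon(Q)=\prod_{|j|\le N}J_\epsilon(z^Q_j)^{-1}.\tag{2}$$
In case (D), $\nu$ has marginal $\mu_2$, and (2) holds for its conditional measures on $\Lambda_1\times\{y\}$, with a Markov partition of $\Lambda_1$ and the unstable Jacobian of the response. The constant in (2) depends only on the partition and on Hölder bounds for $\log J_\epsilon$. It is uniform in $N$, $y$ and small $\epsilon$.

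Finally we quantify the time scales. Choose $L_i^\pm\ge1$ with $\mathrm{Lip}(F_i^{\pm j}|\Lambda_i)\le C(L_i^\pm)^j$ for $j\ge0$. For hyperbolic $\Lambda_i$, choose $1<\lambda_i^\pm\le L_i^\pm$ with
$$\|DF_i^{-j}|E^u\|\le C(\lambda_i^+)^{-j},\qquad\|DF_i^{j}|E^s\|\le C(\lambda_i^-)^{-j}.$$
Call $\Lambda_i$ *conformal* if $DF_i^j|E^u$ and $DF_i^j|E^s$ have uniformly bounded condition numbers. Every planar hyperbolic attractor is conformal. Put $\theta_i=1$ in the conformal case, and $\theta_i=\min_\pm\log\lambda_i^\pm/\log L_i^\pm$ otherwise.

## 3. The reconstructed attractor as a dual multifractal

The delay map with embedding dimension $M$ is $\Phi_\epsilon(z)=(S_\epsilon(T_\epsilon^jz))_{0\le j<M}$. The measure sampled by the time series is $m_\epsilon=(\Phi_\epsilon)_*\mu^\epsilon$. In the $C^1$ norm,
$$\Phi_\epsilon(x,y)=\Phi_0(x)+\epsilon\Psi(x,y)+O(\epsilon^2),\tag{3}$$
where, with $H_1$ and $\psi$ taken at $\epsilon=0$,
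$$\Psi_j=\psi(z_j)+D\varphi(x_j)w_j,\qquad w_0=0,\quad w_{j+1}=DF_1(x_j)w_j+H_1(z_j).\tag{4}$$
We call the system *observable* if:

- **(O1)** $\Phi_0$ is injective on $\Lambda_1$ and has injective derivative there.
- **(O2)** For each $x\in\Lambda_1$, the map $y\mapsto\Psi(x,y)$ modulo $\operatorname{Im}D\Phi_0(x)$ is injective on $\Lambda_2$ and has injective derivative there.

These conditions do not involve $\epsilon$. Proposition 1 below shows that they are generic.

**Theorem 1.** *Let the system be observable. In cases (D) and (M), assume that the hidden system is slower:*
$$L_2^+<\lambda_1^+,\qquad L_2^-<\lambda_1^-.\tag{5}$$
*Put $\theta=\theta_1$ in case (D). Put $\theta=\min(\theta_1,\theta_2)$ and $\sigma=\min_\pm\log\lambda_2^\pm/\log L_1^\pm$ in case (M). With $1/0=\infty$, define*
$$t_*=\infty\ \ \text{(U)},\qquad t_*=\frac1{1-\theta}\ \ \text{(D)},\qquad t_*=\min\Big\{\frac1{1-\theta},\frac2{1-\sigma}\Big\}\ \ \text{(M)}.$$
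*Fix $t<t_*$ and $q\in\mathbb R$. For small $\epsilon$, all $r\ge\epsilon^t$ and all $z=(x,y)\in\Lambda$,*
$$m_\epsilon\big(B(\Phi_\epsilon hz,r)\big)\simeq\mu_1(B(x,r))\,\mu_2(B(y,r/\epsilon)),\tag{6}$$
$$C_q(m_\epsilon,r)\simeq C_q(\mu_1,r)\,C_q(\mu_2,r/\epsilon).\tag{7}$$

Always $t_*>1$, and $t_*=\infty$ for a conformal response in case (D).

Suppose that the exponents $\tau_i(q)=\lim_{r\to0}\log C_q(\mu_i,r)/\log r$ of the separate systems exist, with spectra $f_i$. Then (7) gives
$$\lim_{\epsilon\to0}\frac{\log C_q(m_\epsilon,\epsilon^t)}{\log\epsilon}=t\,\tau_1(q)+(t-1)_+\,\tau_2(q),\qquad0<t<t_*.\tag{8}$$
There are thus exactly two scaling regions in this range, and they meet at $r\approx\epsilon$ for every $q$. Their dimensions and spectra are
$$D_q^{\rm I}=D_q(\mu_1),\qquad D_q^{\rm II}=D_q(\mu_1)+D_q(\mu_2),$$
$$f^{\rm I}=f_1,\qquad f^{\rm II}(\alpha)=\sup_{\alpha_1+\alpha_2=\alpha}\,[f_1(\alpha_1)+f_2(\alpha_2)].$$

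The next theorem makes no assumption on the time scales.

**Theorem 2.** *Let the system be observable, in case (D) or (M). There is $t_0>1$ such that, for small $\epsilon$:*

*(a) $C_q(m_\epsilon,r)\simeq C_q(\mu_1,r)$ for $r\ge C\epsilon$ and $q\in\mathbb R$;*

*(b) $C_q(m_\epsilon,r)\le C\,C_q(\mu_1,Cr)\,C_q(\mu_2,Cr/\epsilon)$ for $r\ge\epsilon^{t_0}$ and $q>1$;*

*(c) $C_q(\mu^\epsilon,r)\simeq C_q(\mu_1,r)\,C_q(\mu_2,r)$ for $r\ge\epsilon^{t_0}$ and $q\in\mathbb R$.*

By (a) and (b), for $q>1$ the mean slope rises by at least $\tau_2(q)$ below $r\approx\epsilon$. By (c), the same attractor has no cross-over there in its original phase space.

We first treat the embedding. Call a periodic point *short* if its period is at most $4n$. We use a condition of the usual Takens type.

**(P)** The maps $F_1|\Lambda_1$ and $T_0|\Lambda$ have finitely many short points. At each of them the multipliers are distinct and none is a root of unity.

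**Proposition 1.** *Assume (P) and $M\ge16n^3$. For any coupling, the system becomes observable on adding to $(\varphi,\psi)$ Lebesgue-almost any pair of polynomials of degree at most $2M$. If $\Lambda_1$ is hyperbolic, then for each fixed $\psi$, including $\psi=0$, it is observable for an open dense set of $(\varphi,H_1)$.*

*Proof.* We use the counting principle of [8]. Consider equations that are smooth in $D$ unknowns and affine in a parameter. For almost every parameter there is no solution at which the rank in the parameter exceeds $D$. Indeed, such solutions lie locally in manifolds of smaller dimension than the parameter space. Our polynomials interpolate values at $2M$ points, or gradients at $M$ points.

First assume (O1) and vary $\psi$. Injectivity in (O2) fails only if
$$D\Phi_0(x)X+\Psi(z)-\Psi(z')=0,\qquad z=(x,y)\ne z'=(x,y').$$
There are $2n$ unknowns $(x,X,y,y')$, and $\psi$ enters through $\psi(z_j)-\psi(z'_j)$. The rank of these differences is the number of vertices minus the number of components of the graph with edges $\{z_j,z_j'\}$. Each component has at least two vertices. If $z$ or $z'$ is not short, there are at least $4n+1$ vertices, so the rank exceeds $2n$.

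Finitely many short pairs remain. Such a pair has a common period $p\le16n^2$. Let $\chi(s)=\sum\chi_is^i$ be the characteristic polynomial of $DF_1^p(x)$. By the Cayley–Hamilton theorem, the functional $W\mapsto\sum\chi_iW_{ip}$ on $\mathbb R^M$ annihilates $\operatorname{Im}D\Phi_0(x)$. Its value on $\Psi(z)-\Psi(z')$ is $\chi(1)[\psi(z)-\psi(z')]$ plus a term independent of $\psi$. By (P), $\chi(1)\ne0$, so this value is nonzero for almost every $\psi$.

Injectivity of the derivative fails only if $D\Phi_0(x)X+D_y\Psi(z)Y=0$ with $|Y|=1$. There are $2n-1$ unknowns. If $z$ is not short, the terms $D_y\psi(z_j)DF_2^j(y)Y$ give rank at least $4n+1$. If $z$ is short with least period $p$, then by (4) the equation with index $ip$ is
$$\big(D\varphi(x),\,D_y\psi(z)\big)A^i\binom XY=0,\qquad A=\begin{pmatrix}DF_1^p(x)&*\\0&DF_2^p(y)\end{pmatrix}.$$
The matrix $A$ is independent of $(\varphi,\psi)$ and has distinct eigenvalues. Almost every row vector annihilates none of its eigenvectors. The equations with $i<n$ then form a Vandermonde system, which forces $(X,Y)=0$.

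The same two rank counts and the same Vandermonde argument, applied to $F_1$ and $\varphi$, give (O1). There, short pairs are separated by $\varphi$ itself. Fubini's theorem proves the first assertion.

Observability is open by compactness. A hyperbolic $\Lambda_1$ has zero volume: otherwise it would also attract under $F_1^{-1}$ [11, Theorem 4.11] and would be open. Hence $\nabla\varphi(\Lambda_1)$ is null, and almost every perturbed $\varphi$ has no critical point on $\Lambda_1$. Put $V=\nabla\varphi/|\nabla\varphi|^2$ near $\Lambda_1$. For a polynomial $g(z)$, add $(gV)\circ T_0-DF_1\,(gV)$ to $H_1$. This changes $w_j$ by $(gV)(z_j)-DF_1^j(x)(gV)(z)$. Modulo $\operatorname{Im}D\Phi_0(x)$, the effect on $\Psi$ is that of adding $g$ to $\psi$. Density now follows from the first assertion. ∎

**Proposition 2.** *For an observable system, on a fixed neighbourhood of $\Lambda$ and for all small $\epsilon>0$,*
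$$|\Phi_\epsilon(z)-\Phi_\epsilon(z')|\asymp d(z,z'):=|x-x'|+\epsilon|y-y'|.$$

*Proof.* Write $a=|x-x'|$ and $b=|y-y'|$. The upper bound follows from (3). If the lower bound fails, there is a sequence with $\epsilon\to0$, with $z\ne z'$ converging to points of $\Lambda$, and with $|\Phi_\epsilon z-\Phi_\epsilon z'|=o(a+\epsilon b)$.

By (O1) and (3), $|\Phi_\epsilon z-\Phi_\epsilon z'|\ge a/C-C\epsilon(a+b)$. Thus $a=O(\epsilon b)$, and along a subsequence $(x-x')/(\epsilon b)\to X$. Dividing the difference of (3) by $\epsilon b$ gives
$$D\Phi_0(x)X+\frac{\Psi(x,y)-\Psi(x,y')}{b}\to0.$$
If $y$ and $y'$ have different limits, this contradicts injectivity in (O2). Otherwise it contradicts injectivity of the derivative. ∎

Next we bound the deformation. For $z,z'\in\Lambda$, keep the notation $a,b$ and put
$$u=|\xi(z)-\xi(z')|,\qquad v=|\eta(z)-\eta(z')|.$$
A subscript $j$ means evaluation at $(z_j,z_j')$.

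**Lemma 1.** *(i) In cases (D) and (M), $u+v\le C\epsilon(a+b)^\gamma$ for some $\gamma\in(0,1/2]$.*

*(ii) Assume (5), and let $0<\theta'<\theta$. In case (D), $u\le C\epsilon(a^{\theta'}+b)$. In case (M), for $0<\sigma'<\sigma$ and $\omega=a^{\sigma'}+b^{\theta'}$,*
$$u\le C\epsilon(a^{\theta'}+b+\epsilon\omega),\qquad v\le C\epsilon\omega.$$

*Proof.* Let $P^s,P^u$ be the projections of the hyperbolic splitting. Put $\Gamma^1_j=DF_1^{-j}(x_j)P^s$ for $j\le0$, and $\Gamma^1_j=-DF_1^{-j}(x_j)P^u$ for $j\ge1$. By telescoping, every bounded sequence $X_j$ satisfies
$$X_0=\sum_{j\in\mathbb Z}\Gamma_j^1\,[X_j-DF_1(x_{j-1})X_{j-1}].$$
Take $X_j=\xi(z_j)-\xi(z_j')$. The conjugacy equation reads
$$\xi(T_0z)=F_1(x+\xi(z))-F_1(x)+\epsilon H_1(hz).$$
Since $|\xi|\le C\epsilon$ and $DF_1,H_1$ are Lipschitz, the bracket is at most $C\epsilon(a+b+u+v)_{j-1}$. In case (M) the same argument applies to $\eta$, with operators $\Gamma^2_j$. Writing $\mathcal G_ig=\sum_j\|\Gamma^i_j\|\,g_{j-1}$, we obtain
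$$u\le C\epsilon\,\mathcal G_1(a+b+u+v),\qquad v\le C\epsilon\,\mathcal G_2(a+b+u+v).\tag{9}$$
In case (D), $v=0$ and only $i=1$ is needed.

Call a function $g\ge0$ of $(z,z')$ *$i$-summable* if $\mathcal G_ig\le Cg$. Constants are summable. Suppose that $g$ is summable for each relevant $i$ and that $a+b\le Cg$. For $\delta>0$, the finite number $K=\sup(u+v)/(g+\delta)$ satisfies $K\le C\epsilon(1+K)$ by (9). Absorbing $K$ and letting $\delta\to0$ gives
$$u+v\le C\epsilon g.\tag{10}$$

For $j\ge0$ we have
$$\|\Gamma^i_{\pm j}\|\le C(\lambda_i^\pm)^{-j},\qquad a_{\pm j}\le C(L_1^\pm)^ja,\qquad b_{\pm j}\le C(L_2^\pm)^jb.\tag{11}$$
So $(a+b)^\gamma$ is summable for small $\gamma$, which proves (i).

We claim that $a^{\theta'}$ is 1-summable. In the nonconformal case this follows from (11). In the conformal case put $A_j=\|DF_1^j(x)\|$ for $j\ge0$. Conformality and expansion give $\|DF_1^{j-k}(x_k)\|\le CA_j/A_k$ for $k\le j$, and $\sum_{k\le j}A_k\le CA_j$. Taylor's formula and variation of constants give
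$$a_j\le A_ja+C\sum_{k<j}(A_j/A_k)\,a_k^2.$$
By induction, $a_j\le2A_ja$ when $A_ja$ is below a small constant. Otherwise we use the boundedness of $\Lambda_1$. The same argument applies to $F_1^{-1}$, so
$$a_j\le C\|DF_1^j(x)\|\,a\qquad(j\in\mathbb Z).\tag{12}$$
Conformality also gives $\|\Gamma_j^1\|\le C/\|DF_1^j(x)\|$. Hence $\|\Gamma^1_j\|a_{j-1}^{\theta'}\le C\|\Gamma_j^1\|^{1-\theta'}a^{\theta'}$, and summing proves the claim. In case (M), $b^{\theta'}$ is likewise 2-summable.

By (5) and (11), $b$ and $b^{\theta'}$ are 1-summable. In case (D), apply (10) to $g=a^{\theta'}+b$. In case (M), $(L_1^\pm)^{\sigma'}<\lambda_2^\pm<\lambda_1^\pm$, so $\omega$ is summable for both $i$. Then (10) gives $u+v\le C\epsilon\omega$. Inserting this in the first inequality of (9) proves (ii). ∎

The measures $\nu$ and $\mu^0$ are in general mutually singular, but they are comparable at every resolution that is a power of $\epsilon$. Let $\tilde B(z,r)\subset\Lambda$ be the ball for the metric $\tilde d(z,z')=d(hz,hz')$.

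**Lemma 2.** *For an observable system, any fixed $t$, small $\epsilon$ and $r\ge\epsilon^t$,*
$$m_\epsilon(B(\Phi_\epsilon hz,r))\simeq\mu^0(\tilde B(z,r)),\qquad C_q(m_\epsilon,r)\simeq I_q(r):=\int\mu^0(\tilde B(z,r))^{q-1}d\mu^0(z).$$

*Proof.* Proposition 2 gives both statements with $\nu$ in place of $\mu^0$. This settles case (U).

In the other cases, $DT_\epsilon\circ h$ and $DT_0$ are cocycles over the same map $T_0$ and differ by $O(\epsilon)$; in case (D) we take their $x$-blocks. The graph transform is a uniform contraction, so their unstable bundles also differ by $O(\epsilon)$. Thus $|\log J_\epsilon-\log J_0|\le C\epsilon$.

Fix a large $k$ and put $\delta=\epsilon^k$. Cylinders with a suitable $N=O(\log(1/\epsilon))$ have diameter below $\delta$. Since $N\epsilon\to0$, (2) gives $\nu[Q]\asymp\mu^0[Q]$, fibrewise in case (D). Summing over the cylinders that meet a Borel set $E$, and integrating over $y$ in case (D), gives
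$$\nu(E)\le C\mu^0(E^\delta),\qquad\mu^0(E)\le C\nu(E^\delta),\tag{13}$$
where $E^\delta$ is the $\delta$-neighbourhood of $E$.

By Lemma 1(i), points at distance $\delta$ have $\tilde d\le C\delta^\gamma=o(r)$ when $k\gamma>t$. Applying (13) to balls proves the first statement. Moving the centre of a ball by $\delta$ is absorbed by changing its radius by a factor 2. We may therefore apply (13) to the superlevel sets of the integrand of $I_q$. Integrating over the levels proves the second statement. ∎

*Proof of Theorem 1.* Choose $t<t'<t_*$ and put $\rho=\epsilon^{t'}=o(r)$. We show that
$$\tilde d+\rho\asymp d+\rho.\tag{14}$$
This is trivial in case (U). Otherwise choose $\theta'$ with $t'(1-\theta')<1$, and in case (M) choose $\sigma'$ with $t'(1-\sigma')<2$. For $0<p<1$ and $s\ge0$ we have $s^p\le\rho^{p-1}(s+\rho)$. Therefore each of
$$\epsilon a^{\theta'},\qquad\epsilon^2a^{\sigma'},\qquad\epsilon^2b^{\theta'}\le\epsilon(\epsilon b)^{\theta'}$$
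is $o(1)(d+\rho)$, uniformly in $z,z'$. Lemma 1(ii) gives
$$u\le C_0\epsilon b+o(1)(d+\rho),\qquad\epsilon v\le o(1)(d+\rho).$$
The upper bound in (14) follows from $\tilde d\le d+u+\epsilon v$. The lower bound follows from
$$(C_0+1)\tilde d\ge(a-u)+(C_0+1)\epsilon(b-v)\ge d-o(1)(d+\rho).$$

By (14), $\tilde B(z,r)$ lies between two sets $\Lambda\cap(B(x,cr)\times B(y,cr/\epsilon))$ with fixed positive values of $c$. Since $\mu^0$ is a product measure, Lemma 2 yields (6) and (7). ∎

*Proof of Theorem 2.* Part (a) follows from Lemma 2 and $|\tilde d-a|\le C\epsilon$.

Choose $1<t_0<t'<1/(1-\gamma)\le2$ and put $\rho=\epsilon^{t'}$. As above, Lemma 1(i) gives
$$u+v\le o(1)(a+b+\rho).\tag{15}$$
Thus $|hz-hz'|+\rho\asymp|z-z'|+\rho$. The proof of Lemma 2, applied to the Euclidean distance, now gives (c).

For (b), partition $\mathbb R^{n_1}$ into cubes $P$ of side $r$, and $\mathbb R^{n_2}$ into cubes $Q$ of side $r/\epsilon$. A $d$-ball of radius $r$ meets boundedly many boxes, so
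$$I_q(r)\le C\sum_{P,Q}\mu^0\big(h^{-1}(P\times Q)\big)^q.$$
Let $Q^*$ be $Q$ tripled about its centre, and let $A_{P,y}=\{x\in\Lambda_1:x+\xi(x,y)\in P\}$. Since $|\eta|\le C\epsilon\le r/\epsilon$, we have $h^{-1}(P\times Q)\subset\Lambda_1\times Q^*$. Hölder's inequality gives
$$\mu^0\big(h^{-1}(P\times Q)\big)^q\le\mu_2(Q^*)^{q-1}\int_{Q^*}\mu_1(A_{P,y})^q\,d\mu_2(y).$$
For fixed $y$, the sets $A_{P,y}$ partition $\Lambda_1$. By (15) with $b=0$, their diameters are at most $Cr$. Hence $\sum_P\mu_1(A_{P,y})^q\le C_q(\mu_1,Cr)$. Bounded overlap gives $\sum_Q\mu_2(Q^*)^q\le C\,C_q(\mu_2,Cr/\epsilon)$, and Lemma 2 completes the proof. ∎

## 4. Solenoids with any number of multifractal components

In [1], a Cantor set with two scaling regions is built by changing the construction rule after finitely many steps. We obtain any number of regions from a single smooth map, by attaching linear filters of different strengths to an expanding circle map. That filtering can increase dimension is known from [15].

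**Theorem 3.** *Let $K,\ell\ge1$. There are $r_0>0$ and strictly concave functions $\tau^{(1)},\dots,\tau^{(K)}$, pairwise different at every $q\ne1$, with the following property. For any $r_0>r_1>\dots>r_{K-1}>r_K=0$, some hyperbolic attractor with exactly $\ell$ positive LEs has an SRB measure satisfying*
$$C_q(r)\asymp C_q(r_{i-1})\,(r/r_{i-1})^{\tau^{(i)}(q)},\qquad r_i<r\le r_{i-1},\quad1\le i\le K,$$
*for every real $q$, with constants independent of $r_1,\dots,r_{K-1}$. The same holds for a delay embedding from a fixed scalar observable.*

Let $E$ be a smooth circle map with $E'>1$, and let $e(s)=e^{2\pi is}$. The branch intervals $I$ of $E^N$ satisfy $\sum|I|^q\asymp e^{-NR(q)}$, where $-R(q)$ is the pressure of $-q\log E'$. The function $R$ vanishes only at $q=1$. We choose $E$ with two periodic orbits of different LEs, which makes $R$ strictly concave.

Let $\kappa$ be the minimum of $|e(s)-e(s')|$ over distinct $s,s'$ with $E(s)=E(s')$. Take complex $c_i$ with $0<|c_i|\le\kappa/5$, and weights $\epsilon_1=1$, $0<\epsilon_i\le1$. The map
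$$s\mapsto E(s),\qquad\zeta_i\mapsto c_i\zeta_i+\epsilon_ie(s)\quad(1\le i\le K)\tag{16}$$
embeds the solid torus $\{|\zeta_i|\le2\}$ in its interior. Its attractor is a hyperbolic solenoid with one positive LE. It is parametrized by the backward orbits $\hat s=(s_0,s_{-1},\dots)$ through
$$\zeta_i=\epsilon_iU_{c_i}(\hat s),\qquad U_c(\hat s)=\sum_{j\ge0}c^je(s_{-j-1}).$$
Under the SRB measure, every $s_{-j}$ has the smooth positive invariant density of $E$.

**Lemma 3.** *For $0<r\le1$, uniformly in the weights, the SRB measure of (16) satisfies*
$$C_q(r)\asymp r^{q-1}e^{-R(q)N(r)},\qquad N(r)=\max_i\frac{\log(\epsilon_i/r)}{\log(1/|c_i|)}.$$

*Proof.* Suppose that two backward orbits agree at $s_0,\dots,s_{-N}$ and differ at $s_{-N-1}$. The first differing term of $U_c$ contributes at least $\kappa|c|^N$. The later terms contribute at most $2|c|^{N+1}/(1-|c|)\le\frac23\kappa|c|^N$. Hence $|\Delta U_c|\asymp|c|^N$.

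For a general pair, first slide one orbit continuously along the shorter arc until the initial angles coincide, and define $N$ from the resulting pair. Sliding changes each $U_c$ by $O(|\Delta s_0|)$. The distance between the two points is therefore
$$\asymp|\Delta s_0|+\max_i\epsilon_i|c_i|^N.$$
Up to constant changes of radius, a ball is thus given by $|\Delta s_0|\le r$ and $N\ge k:=\lceil N(r)\rceil$. By bounded distortion its mass is $\asymp r/(E^k)'(s_{-k})$. A constant change of radius alters this mass by a bounded factor. By invariance and bounded distortion, the mean of $(E^k)'(s_{-k})^{1-q}$ is $\asymp\sum|I|^q\asymp e^{-kR(q)}$. ∎

*Proof of Theorem 3.* Take $|c_1|<\dots<|c_K|$. As functions of $\log(1/r)$, the terms in $N(r)$ are lines with increasing slopes. Choose $\epsilon_{i+1}$ recursively so that lines $i$ and $i+1$ meet at $r_i$. Then $\epsilon_{i+1}<\epsilon_i$, and $\epsilon_2\to0$ as $r_1\to0$. Line $i$ is the largest on the $i$th region, where Lemma 3 gives the exponent
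$$q-1+\frac{R(q)}{\log(1/|c_i|)}.\tag{17}$$
This proves the phase-space statement for $\ell=1$. For larger $\ell$, take the product with $\ell-1$ solenoids having $K=1$. Each adds one positive LE, and adds the same strictly concave function to the exponent in every region.

Choose the circle maps to have disjoint ranges of derivatives, and the arguments of all the $c$'s to be rationally independent together with $\pi$. Then all periodic points have distinct multipliers. The proof of (O1) gives an observable whose delay map is bi-Lipschitz near the attractor of the limiting system $\epsilon_2=\dots=\epsilon_K=0$. This property persists, with uniform constants, for small weights. Taking $r_0$ small proves the last assertion. ∎

The choice $(K,\ell)=(1,2)$ gives a hyperchaotic attractor with a single power law, up to a bounded factor, at all scales. The choice $(3,2)$ gives one with three spectra. Both contradict the conjecture of [1]. The choice $(2,1)$ gives a dual multifractal attractor that is not hyperchaotic.

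## 5. Generation of a third multifractal by coupling two solenoids

We now test the limits of Theorem 1. Let $x=(s,\zeta_1)$ and $y=(p,\zeta_2,\zeta_3)$ evolve by
$$\begin{aligned}(s,\zeta_1)&\mapsto\big(E_1(s),\;c_1\zeta_1+e(s)\big),\\(p,\zeta_2,\zeta_3)&\mapsto\big(E_2(p),\;c_2\zeta_2+e(p),\;c_3\zeta_3+\epsilon e(s)\big).\end{aligned}\tag{18}$$
Take $\max E_2'<\min E_1'$. Choose the $c_i$ small enough for both circle maps, with independent arguments as in §4, so that (P) holds with either subsystem listed first. Let
$$|c_1|=e^{-\chi_1},\qquad|c_2|=|c_3|=e^{-\chi_2},\qquad\chi_1>\chi_2.$$

Both attractors are conformal. By (12) we may take $\lambda_i^+=\min E_i'$, $L_i^+=\max E_i'$ and $\lambda_i^-=L_i^-=e^{\chi_i}$. So (5) holds, and for large $\chi_1$ we have $\sigma=\chi_2/\chi_1$. Case (M) of Theorem 1 applies with $t_*=2/(1-\sigma)$. By (17), $\tau_i(q)=q-1+R_i(q)/\chi_i$. Put
$$\Delta(q)=R_1(q)\Big(\frac1{\chi_2}-\frac1{\chi_1}\Big),$$
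which is nonzero for $q\ne1$.

**Proposition 3.** *For (18), with any observable signal $\varphi(x)+\epsilon\psi$ and any $t>0$,*
$$\lim_{\epsilon\to0}\frac{\log C_q(m_\epsilon,\epsilon^t)}{\log\epsilon}=t\tau_1+(t-1)_+\tau_2+(t-t_*)_+\Delta.\tag{19}$$
*If the roles of the subsystems are exchanged, so that the observable signal is $\varphi(y)+\epsilon\psi$, the limit is*
$$t\tau_2+(t-1)_+(\tau_1+\Delta).\tag{20}$$

*Proof.* Under the SRB measure the backward orbits $\hat s$ and $\hat p$ are independent, and $\zeta_3=\epsilon U_{c_3}(\hat s)$. In the first situation, Proposition 2 shows that $m_\epsilon$ is a uniformly bi-Lipschitz image of the product of the laws of
$$\big(s_0,\,U_{c_1}(\hat s),\,\epsilon^2U_{c_3}(\hat s)\big)\qquad\text{and}\qquad\epsilon\big(p_0,\,U_{c_2}(\hat p)\big).$$
The second factor contributes $(t-1)_+\tau_2$. By Lemma 3, the first contributes
$$t(q-1)+R_1(q)\max\Big\{\frac t{\chi_1},\frac{t-2}{\chi_2}\Big\}=t\tau_1+(t-t_*)_+\Delta.$$
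In the second situation the factors are $(p_0,U_{c_2}(\hat p))$ and $\epsilon(s_0,U_{c_1}(\hat s),U_{c_3}(\hat s))$. They contribute $t\tau_2$ and $(t-1)_+(q-1+R_1/\chi_2)$, which gives (20). ∎

By (19), a third spectrum begins at $r\approx\epsilon^{2/(1-\sigma)}$. The range in Theorem 1 therefore cannot be enlarged for the class of conformal attractors in case (M).

By (20), when the hidden system is the faster one, the second slope can differ from $\tau_1+\tau_2$. So (5) cannot be dropped, and the bound in Theorem 2(b) need not be attained.

The term $\epsilon\psi$ is inessential in these examples. Moving the observed variable for time $\epsilon\psi$ along $\nabla\varphi/|\nabla\varphi|^2$ is a smooth change of coordinates. It produces a mutually coupled system of the form (1), with $\psi=0$ and the same time series.

## 6. Discussion and conclusion

For weakly coupled systems in the classes (D) and (M) that satisfy (5), the dual multifractal structure proposed in [1] holds for generic observations. Theorem 1 also locates the cross-over and determines both spectra from the uncoupled systems, for all real $q$. In particular, the difference of the two slopes gives the whole spectrum $D_q(\mu_2)$ of a subsystem that is never measured.

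The second region is caused by the weak visibility of that subsystem. It appears whether or not the driver is chaotic, and by Theorem 2(c) the cross-over at $r\approx\epsilon$ is absent in the original phase space. Theorem 3 shows that the number of scaling regions and the number of positive LEs can be prescribed independently. A cross-over is therefore neither necessary nor sufficient for hyperchaos.

Our theorems concern maps. Case (D) includes a periodically forced oscillator with a hyperbolic stroboscopic attractor, driven by any flow $\dot y=\tau_mG(y)$ such as the Lorenz or Rössler system. There $L_2^\pm\le e^{C\tau_m}$, so (5) holds for all small values of the time scale parameter $\tau_m$. We do not treat an autonomous response flow, or the Chen, Mackey–Glass and Ikeda equations studied in [1]. The exact second spectrum for general couplings when (5) fails also remains open.

## References

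[1] K. P. Harikrishnan, R. Misra, G. Ambika, Is a hyperchaotic attractor superposition of two multifractals?, arXiv:1602.06636.

[2] J.-P. Eckmann, D. Ruelle, Ergodic theory of chaos and strange attractors, Rev. Mod. Phys. 57 (1985) 617.

[3] E. N. Lorenz, Dimension of weather and climate attractors, Nature 353 (1991) 241.

[4] E. Olbrich, R. Hegger, H. Kantz, Analysing local observations of weakly coupled maps, Phys. Lett. A 244 (1998) 538.

[5] M. Gröger, B. R. Hunt, Coupled skinny baker's maps and the Kaplan–Yorke conjecture, arXiv:1303.0030.

[6] D. Galli, E. Passaglia, A. Ulliana, Geometric properties of higher dimensional solenoidal attractors, arXiv:2607.27089.

[7] F. Takens, Detecting strange attractors in turbulence, Lecture Notes in Math. 898 (1981) 366.

[8] T. Sauer, J. A. Yorke, M. Casdagli, Embedology, J. Stat. Phys. 65 (1991) 579.

[9] J. Stark, Delay embeddings for forced systems I, J. Nonlinear Sci. 9 (1999) 255.

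[10] A. Eftekhari, H. L. Yap, M. B. Wakin, C. J. Rozell, Stabilizing embedology: geometry-preserving delay-coordinate maps, arXiv:1609.06347.

[11] R. Bowen, Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms, Lecture Notes in Math. 470, Springer, 1975.

[12] A. Katok, B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.

[13] P.-D. Liu, Random perturbations of Axiom A basic sets, J. Stat. Phys. 90 (1998) 467.

[14] T. Bogenschütz, V. M. Gundlach, Ruelle's transfer operator for random subshifts of finite type, Ergodic Theory Dynam. Systems 15 (1995) 413.

[15] R. Badii et al., Dimension increase in filtered chaotic signals, Phys. Rev. Lett. 60 (1988) 979.
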